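\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Uniform asymptotics of the Tracy-Widom distributions\\ and of all counting probabilities of the Airy$_\beta$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tracy-Widom distribution function is the probability that a half-line contains no point of the Airy$_\beta$ process. For every $\beta>0$ we find the probability that $(-r,\infty)$ contains exactly $k$ points, up to a factor $1+o(1)$ and including the constant term, for every way in which $k+|r|$ can tend to infinity. As $r\to+\infty$, one formula in elliptic integrals and the double gamma function holds uniformly in $k\ge0$. Its left-tail case with $k$ fixed was known. We give two consequences. One is a local limit theorem with its moderate-deviation correction. The other is the left tail of the thinned Tracy-Widom distribution, uniformly in the thinning parameter and through the oscillatory regime.
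\end{abstract}

\section{Introduction}

Fix $\beta>0$. Let $\Lambda_1<\Lambda_2<\cdots$ be the Dirichlet eigenvalues of the stochastic Airy operator $-\partial_x^2+x+\frac2{\sqrt\beta}W'(x)$ on $(0,\infty)$, where $W$ is a Brownian motion \cite{RRV}. The points $-\Lambda_j$ form the Airy$_\beta$ process. Set
\[
\N(r)=\#\{j:\Lambda_j\le r\},\qquad P_k(r)=\mathbb P(\N(r)=k),
\]
so that $P_0(r)=F_\beta(-r)$ is the Tracy-Widom distribution function. We write
\[
\theta=\beta/2,\qquad \e=1/\theta-1,\qquad \sigma=\theta+1/\theta,\qquad n=k+\tfrac12 .
\]
The double gamma function is defined by $\log\Gamma_2(x)=\partial_s|_{s=0}\sum_{i,j\ge0}(x+i+\theta j)^{-s}$.

Baik, Buckingham and DiFranco \cite{BBD} evaluated the constant in the left tail of $F_\beta$ for $\beta=1,2,4$; the case $\beta=2$ is due to Deift, Its and Krasovsky \cite{DIK}. The formula for general $\beta$ was predicted in \cite{BEMN}. It was recently proved by Wang and Xu \cite{WX} for even $\beta$, and by Duan \cite{Duan} and Liu and Zhang \cite{LZ} for all $\beta$. Duan also obtains all higher-order terms. Liu and Zhang \cite[Theorems 1.1, 1.2]{LZ} prove that for each \emph{fixed} $k\ge0$, as $r\to+\infty$,
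\begin{equation}\label{LZ}
P_k(r)\sim \tau_\beta\, r^{\frac{\sigma-3}8}\big(2^{7/2}\theta r^{3/2}\big)^{-\frac k2(\theta k+\theta-1)}
e^{-\frac{\theta}{12}r^3+\frac{\sqrt2}3(2\theta k+\theta-1)r^{3/2}}\prod_{j=1}^k\frac{\Gamma(\theta j)}{\sqrt{2\pi}},
\end{equation}
where $\tau_\beta=2^{17/8-25\sigma/24}\,\theta^{(\sigma-3)/12}\,\Gamma_2(1)$. For $k=0$ and $\beta=1,2,4$ this is the result of \cite{BBD}, whose argument of $F_4$ is $2^{2/3}$ times ours.

Our main result removes the restriction on $k$. Let $r_+=\max(r,0)$. For $c<r_+^2/4$ put $\Delta=r^2-4c$, $a=\frac12(r-\sqrt\Delta)$, $b=\frac12(r+\sqrt\Delta)$, and
\begin{gather*}
A(c,r)=\frac1\pi\int_a^{\min(b,r)}\sqrt{\frac{(z-a)(b-z)}{r-z}}\,dz,\qquad
B(c,r)=2a\int_0^1\sqrt{\frac{(b-au)(1-u)}u}\,du,\\
I(c,r)=\tfrac13rc-\tfrac12AB .
\end{gather*}
Subscripts $c$ and $r$ denote partial derivatives. If $e_1\le e_2\le e_3$ are $a,b,r$ in increasing order, and $\mathbf K$ is the complete elliptic integral as a function of its parameter, then
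\begin{equation}\label{K}
A_c=-\frac{1}{\pi\sqrt{e_3-e_1}}\mathbf K\Big(\frac{e_2-e_1}{e_3-e_1}\Big),\qquad
B_c=\frac{2}{\sqrt{e_3-e_1}}\mathbf K\Big(\frac{e_3-e_2}{e_3-e_1}\Big).
\end{equation}
In particular, $A(\cdot,r)$ decreases from $+\infty$ to $0$. Finally, define
\begin{gather*}
\G(t)=\frac{\Gamma_2(1)^2}{\Gamma_2(1+it)\Gamma_2(1-it)},\qquad H(t)=\G(t)\exp\Big\{\frac{t^2}\theta\Big(\log|t|-\frac32\Big)\Big\},\\
g_k=\frac{e^{\frac34\theta n^2-\frac n2}}{\theta^{1/2}\,\Gamma_2(1)}\,(\theta n)^{-\frac{\theta n^2}2+\frac n2-\frac1{12\theta}+\frac\theta{24}}\prod_{j=1}^k\frac{\Gamma(\theta j)}{\sqrt{2\pi}} .
\end{gather*}
The numbers $g_k$ tend to $1$ as $k\to\infty$.

\begin{thm}\label{main}
Let $\beta>0$. For $k\ge0$ and $r\in\R$ let $c_*$ solve $A(c_*,r)=k+\frac12$. Evaluate $\Delta,B,I,A_c,B_c$ at $(c_*,r)$ and put $t_*=\theta B/2\pi$. Let $\Xi=|A_c|$ if $|B|\ge1$, and $\Xi=\frac{3\log r}{4\pi\sqrt r}$ if $|B|<1$. Set
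\begin{equation}\label{formula}
\PP_k(r)=g_k\Big(\frac\theta2\Big)^{\frac\sigma6}\Delta^{-\frac\sigma{24}}\Big(\frac{c_*}{t_*}\Big)^{\frac{\sigma-3}6}\frac{H(t_*)}{\sqrt\Xi}
\exp\Big\{-\theta I-\frac{1+\theta}4B+\theta^{-\operatorname{sgn}c_*}\frac{B_c}{8A_c}\Big\},
\end{equation}
defined by continuity at $c_*=0$. Then
\[
P_k(r)/\PP_k(r)\to1\qquad\text{as }\max(k,r)\to\infty .
\]
That is, the convergence is uniform in $k\ge0$ as $r\to+\infty$, and uniform in $r\in\R$ as $k\to\infty$.
\end{thm}

Only one way of sending $k+|r|$ to infinity remains.

\begin{thm}\label{right}
For each fixed $k\ge0$, as $r\to-\infty$,
\[
P_k(r)\sim\big(8\theta|r|^{3/2}\big)^{-\theta k^2}e^{-\frac43\theta k|r|^{3/2}}\prod_{j=1}^k\frac{\Gamma(\theta j)\,\Gamma(1+\theta(j-1))}{2\pi}.
\]
\end{thm}

\begin{remark}
The case $k=1$ of Theorem \ref{right} is the right tail of $F_\beta$, proved in \cite{Duan}. Formula \eqref{LZ} is an input to Theorem \ref{main}: it settles bounded $k$, and it fixes one constant of integration for each large $k$. Throughout, $\beta$ is fixed, and we do not obtain a rate for the uniform convergence.
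\end{remark}

For growing $k$, the earlier work known to us is on a coarser scale. Forrester and Witte \cite{FW} made log-gas predictions for $\log P_k(r)$, and Zhong \cite{Zhong} proved a large deviation principle for the Airy point process. We turn to two consequences of Theorem \ref{main}.

\subsection{A local limit theorem}

Let $\lambda(r)=\frac1{\pi\theta}\log(8\theta r^{3/2})$.

\begin{cor}\label{llt}
Put $j=\frac2{3\pi}r^{3/2}+\frac\e4-k$. For every $K$, uniformly in $|j|\le K\lambda(r)$,
\[
P_k(r)\sim\lambda(r)^{-1/2}e^{-\pi j^2/\lambda(r)}\,\G\big(j/\lambda(r)\big),\qquad r\to+\infty .
\]
\end{cor}

For $\beta=2$, $\G(t)$ is the Fisher-Hartwig constant $G(1+it)G(1-it)$, where $G$ is the Barnes function. It appears in the asymptotics of the thinned Airy determinant \cite{BB}. For the double gamma form of such constants in the circular $\beta$-ensemble, see \cite{CMNN}.

\subsection{Asymptotics of thinned Tracy-Widom distribution functions}

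Keep each Airy$_\beta$ point independently with probability $\gamma$. The largest remaining point has distribution function $F_\beta(-r;\gamma)=\E(1-\gamma)^{\N(r)}$. For $\beta=2$ this is $\exp\{-\int_{-r}^\infty(x+r)q(x)^2dx\}$, where $q$ is the Painlev\'e II function with $q\sim\sqrt\gamma\,\mathrm{Ai}$ at $+\infty$. The next statement therefore also evaluates this integral uniformly along the passage from the Ablowitz-Segur solutions to the Hastings-McLeod solution.

\begin{cor}\label{thin}
As $r\to+\infty$, $F_\beta(-r;\gamma)\sim\sum_{k\ge0}(1-\gamma)^k\PP_k(r)$ uniformly in $0\le\gamma\le1$. Suppose $1-\gamma=e^{-v}$, with $v/r^{3/2}$ in a compact subset of $(0,\frac{2\sqrt2}3\theta)$, and let $c$ solve $\theta B(c,r)=v$. Then, with all functions evaluated at $(c,r)$,
\[
F_\beta(-r;\gamma)\sim\Gamma_2(1)^2\Big(\frac\theta2\Big)^{\frac\sigma6}\frac{c^{(\sigma-3)/6}}{\Delta^{\sigma/24}|A_c|^{1/2}}\,
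e^{-\theta I-v(A+\e/2)}\sum_{k\in\mathbb Z}\exp\Big\{\frac{\theta B_c}{2A_c}\Big(k-A-\frac\e2\Big)^2\Big\}.
\]
\end{cor}

The last sum is a Jacobi theta series. For $\beta=2$ the non-oscillatory regime was treated by Bothner and Buckingham \cite{BB}. The analogous oscillations for the sine kernel were predicted by Dyson \cite{Dyson} and established in \cite{BDIK}.

\subsection{Outline of the proof}

We condition on $\N(r)=k$, so that $r$ becomes a wall that no particle can cross. The loop equations of the conditioned process contain one unknown number, $c=-P_k'/(\theta P_k)$. We determine it from the fact that a contour integral of the Stieltjes transform equals $k$, and then integrate in $r$.

Section \ref{s2} proves a local law for the conditioned process, however unlikely the conditioning is. It adapts the moment method of Bourgade, Mody and Pain \cite{BMP}. The wall produces an extra $r$-derivative, which we control by log-concavity and a blow-up argument. Loop equations with a wall and Pr\'ekopa's theorem are also used in \cite{LZ}.

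The $r$-axis then splits in two. In the \emph{elliptic part} (Section \ref{s3}), $|B|$ is large and a gap opens beside the wall. We expand the Stieltjes transform as in the theory of multi-cut ensembles with fixed filling fractions \cite{BG}, but uniformly as the gap or a cut shrinks. In the \emph{circular part} (Section \ref{s4}), $B$ is bounded, and we compare the neighborhood of the wall with an exactly solvable circular ensemble. The comparison uses exponential observables of the kind introduced by Bourgade and Huang \cite{BH}. Riabov \cite{Riabov} has shown, by induction and maximum principles, that the limiting equations characterize the Hua-Pickrell process. We include a short proof of the version we need.

Section \ref{s5} joins the two parts and proves the corollaries. Section \ref{s6} proves Theorem \ref{right} using approximate solutions of the backward equation of the Riccati diffusion, the method used for $k=1$ in \cite{Duan}.

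Implicit constants may depend on $\beta$ and on auxiliary parameters that are held fixed, but not on $k$ or $r$ unless we say so.

\section{Loop equations at a wall}\label{s2}

A Herglotz function is analytic off $\R$, satisfies $f(\bar w)=\overline{f(w)}$, and has $\Im f\ge0$ in the upper half-plane. By the Schwarz lemma, $|f(w')-f(w)|\lesssim\Im f(w)$ when $w,w'$ are at bounded hyperbolic distance. Hence $|f^{(j)}(w)|\lesssim|f(w)|/(\Im w)^j$. We use these facts, and Cauchy's estimates for $L^p$ norms, without comment.

Let $\lambda_1<\dots<\lambda_N$ have density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^{2\theta}\prod_je^{-2\theta V(\lambda_j)}$, where $V(z)=(z-2N^{2/3})^2/4N^{1/3}$. Any fixed number of the lowest $\lambda_j$ converge jointly in law to the $\Lambda_j$ \cite[Theorem 1.1]{RRV}. Put
\[
s_N(z)=\sum_j\frac1{\lambda_j-z}+V'(z).
\]
The local law \cite[Theorem 1.1]{BMP}, at distance $N^{-2/3}$ from the edge of the semicircle, states that $\sup_N\E|s_N(i)|^p<\infty$ for all $p$. Along a subsequence, $s_N$ therefore converges in law, jointly with the particles, to a Herglotz function $s$ with spectral measure $\sum\delta_{\Lambda_j}$.

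From now on we center at the wall. We write $s(w)$ for $s(r+w)$, and $x_j=\Lambda_j-r$. Expectation and $L^p$ norm given $\N(r)=k$ are denoted by $\av\cdot$ and $\|\cdot\|_p$. For nonreal $w$ let
\[
U(w)=-w\big(s(w)^2+\e s'(w)+r+w\big),
\]
and let $D_w$ be the derivation defined by
\begin{equation}\label{D}
D_ws(u)=-\partial_u\frac{ws(w)-us(u)}{w-u}.
\end{equation}

\begin{lemma}\label{ward}
Let $G$ be a $C^1$ function of $r$ and of finitely many values $s(u),s'(u)$ with $u\notin\R$. Suppose $G$ and its gradient grow at most polynomially in these values. Then
\[
\frac d{dr}\big(P_k\av G\big)=P_k\av{\partial_rG-D_wG-\theta U(w)G},
\]
where $\partial_r$ acts only on the explicit dependence on $r$. Moreover, $P_k$ is log-concave.
\end{lemma}

\begin{proof}
At finite $N$, the variables $x_j=\lambda_j-r$ range over the fixed domain $x_1<\dots<x_k<0<x_{k+1}<\cdots$. The $r$-derivative of the logarithm of their unnormalized density is $h=-2\theta\sum V'(\lambda_j)$. The vector field $\sum_j\frac{x_j}{x_j-w}\partial_j$ is tangent to the boundary. Its divergence with respect to the density is
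\[
h-\theta w\big(s_N^2+\e(s_N'-V'')+2NV''-V'^2\big)(r+w).
\]
Here $V''\to0$ and $2NV''-V'(z)^2\to z$. The field acts on $s_N$ by \eqref{D}, and $\partial_r$ at fixed $x_j$ annihilates $s_N$, both up to $O(V'')$. Integrating by parts eliminates $h$ and gives the identity at finite $N$, with an error tending to zero.

The choice $G=1$ shows that the finite-$N$ probabilities are locally Lipschitz in $r$, uniformly in $N$. So no $\Lambda_j$ has an atom. By the moment bounds we may pass to the limit in the identity integrated over $r$, and the limiting integrand is continuous in $r$.

Finally, the density times the indicator of $\{\lambda_k<r<\lambda_{k+1}\}$ is jointly log-concave in $(\lambda,r)$. Pr\'ekopa's theorem gives the last claim.
\end{proof}

On the interval where $P_k>0$, define $c=c(r)=-P_k'/(\theta P_k)$. Lemma \ref{ward} shows that $c=\av{U(w)}$ for every $w$, that $c$ is $C^1$, and that $c'\ge0$. With $Y=U(w)-c$ we have
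\begin{gather}
\theta\av{YG}=-\frac d{dr}\av G+\av{\partial_rG-D_wG},\label{loop}\\
s^2+\e s'=m^2-\frac Yw,\qquad m(w)^2:=-r-w-\frac cw=-\frac{(w+a)(w+b)}w.\label{quad}
\end{gather}

\begin{lemma}\label{moments}
$P_k>0$ on $\R$. Let $\mu^2=|r|+|w|+|c|/|w|+|w|^{-2}$. For fixed $p$ and $\tau>0$, and for all $k$, $r$ and $\Im w\ge\tau|w|$,
\[
\|Y\|_p\lesssim\mu,\qquad\|s(w)\|_p\lesssim\mu,\qquad 0\le c'\lesssim\mu^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{quad}, $|s|^2\lesssim\mu^2+\mu|Y|$. By \eqref{D},
\[
|D_wY|+|D_w\bar Y|\lesssim|s|^2+|s|/|w|\lesssim\mu^2+\mu|Y| .
\]
Also $\partial_rY=-w-c'$. The choice $G=\bar Y$ in \eqref{loop} gives $\theta\|Y\|_2^2+c'\lesssim\mu^2+\mu\|Y\|_2$. Since $c'\ge0$, we get $\|Y\|_2\lesssim\mu$ and $c'\lesssim\mu^2$.

Taking $w=i$ shows that $c$ cannot blow up at a finite $r$. As $P_k\not\equiv0$, it is positive everywhere. Moreover $|d\mu^2/dr|\lesssim\mu^3$, so $1/\mu$ is Lipschitz in $r$.

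Assume $\|Y\|_p\lesssim\mu$ for all $r$, with $p\ge2$, and let $q=2p-1$. For $\iota\in\{\pm1,\pm i\}$ put $Z=(\Re\iota Y)_+$ and $y(r)=\av{Z^q}$. Take $G=Z^q$ in \eqref{loop}, multiply by $\iota$, and take real parts:
\[
\theta\av{Z^{q+1}}\le-(\Re\iota)y'+C\av{Z^{q-1}(\mu^2+\mu|Y|)} .
\]
By the inequalities of Young and Jensen,
\[
\tfrac\theta2y^{1+1/q}\le-(\Re\iota)y'+C\mu^{q+1}.
\]
If $\Re\iota=0$, this gives $y\lesssim\mu^q$. Otherwise, suppose $y\ge K\mu^q$ at some $r$, with $K$ large. The differential inequality then forces $y$ to blow up, on one side of $r$, within distance $O(K^{-1/q}/\mu)$; on that interval $\mu$ changes by a bounded factor. But $y$ is finite and continuous. Hence $\|Y\|_q\lesssim\mu$, and we iterate.
\end{proof}

Put $R=|r|+\sqrt{|c|}$. We call $(c,r)$ \emph{admissible} if $c<r_+^2/4$ and $R>R_0$, a large constant. In Section \ref{s5} we shall see that $(c(r),r)$ is admissible for all $r$ once $k$ is large. For admissible pairs, $b>0$, $|a|+b\asymp R$, and $a$ has the sign of $c$. Choose the root $m=i\sqrt{(w+a)(w+b)/w}$ that is a Herglotz function. On
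\[
\Omega_\tau=\{w:\Im w\ge\tau(|w|+|a|)\}
\]
we have $|m|\asymp\Im m\asymp(R+|w|)^{1/2}$. Indeed, $|w+a|\asymp|w|$ and $|w+b|\asymp R+|w|$, while $0<\arg(w+b)\le\arg w$ gives $\pi-\arg w\le2\arg m\le\pi+\arg(w+a)$.

\begin{lemma}\label{local}
Let $(c(r),r)$ be admissible and $w\in\Omega_\tau$. Then $\|s-m\|_p\lesssim|w|^{-1}$. If also $|w|^2R\gtrsim1$, then $S=\av s$ satisfies
\begin{equation}\label{exp}
S=m+S_1+S_2+O(|w|^{-3}|m|^{-2}),
\end{equation}
where
\[
S_1=-\frac{\e m'}{2m},\qquad S_2=\frac{c'+w+wm(2m'+wm'')}{8\theta w^2m^3}-\frac{S_1^2+\e S_1'}{2m}=O(|w|^{-2}|m|^{-1}).
\]
\end{lemma}

\begin{proof}
On $\Omega_\tau$ we have $\mu\lesssim|m|+|w|^{-1}$. If $|wm|\le1$, the first bound follows from Lemma \ref{moments}. Otherwise use $\|s^2-m^2\|_p\lesssim|m|/|w|$ and $|s+m|\ge\Im m$.

Taking $w=iR$ in Lemma \ref{moments} gives $c'\lesssim R$. Now take $G=Y$ in \eqref{loop}. Since $D_ws(w)=-s'-\frac12ws''$,
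\[
\theta\av{Y^2}=-c'-w-wm(2m'+wm'')+O(|m|/|w|).
\]
Subtracting from \eqref{quad} its mean gives $Y=-2wm(s-S)+O(|w|^{-1})$ in $L^2$. Hence
\[
\av{Y^2}=4w^2m^2\av{(s-S)^2}+O(|m|/|w|).
\]
These two formulas determine $\av{(s-S)^2}$ up to $O(|w|^{-3}|m|^{-1})$. The mean of \eqref{quad} reads
\[
2m(S-m)=-\e S'-(S-m)^2-\av{(s-S)^2}.
\]
It gives first $S-m=S_1+O(|w|^{-2}|m|^{-1})$ and then, on substituting back, \eqref{exp}.
\end{proof}

\section{The elliptic part}\label{s3}

In this section $(c,r)$ is admissible and $\nu:=|a|\sqrt R\ge\nu_0$, a large constant. The cuts of $m$ are $[-b,-a]$ and $[0,\infty)$ if $c>0$. They are $[-b,0]$ and $[-a,\infty)$ if $c<0$. In both cases the gap has endpoints $0$ and $-a$, and there $m$ is real with the sign of $c$.

The loop equations do not tell us on which side of the wall a nearby particle lies, so we first show that the gap is empty near the wall.

\begin{lemma}\label{gap}
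Let $\mathcal I$ be the interval with endpoints $0$ and $-a/2$. The number $\#\mathcal I$ of particles $x_j$ in it satisfies $\av{\#\mathcal I}\lesssim\nu^{-p}$ for every $p$.
\end{lemma}

\begin{proof}
Let $h=\eta|a|$, with $\eta$ small and fixed, and let $\mathcal J=[-\frac34a-h,-\frac34a+h]$. For a particle $x\in\mathcal I$, let $\phi_x$ be the real part of a primitive of $-\big(s(w)-\frac1{x-w}\big)$ in the upper half-plane. At finite $N$, moving this particle to $y\in\mathcal J$ preserves $\N(r)$ and multiplies the density by $e^{2\theta(\phi_x(y)-\phi_x(x))}$. Exchanging the variables $x$ and $y$, and then using Fatou's lemma, gives
\begin{equation}\label{move}
\Big\langle\sum_{x\in\mathcal I}\int_{\mathcal J}e^{2\theta(\phi_x(y)-\phi_x(x))}dy\Big\rangle\le|\mathcal I|\,\av{\#\mathcal J}.
\end{equation}
Both counts are at most $C|a|\Im s(i|a|)$, so their $L^2$ norms are $O(\nu)$.

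Let $E$ be the event that $|s-m|\le\eta\sqrt R$ on the segment $\Im w=h$, $|\Re w|\le|a|$. By Lemma \ref{local}, its complement has conditional probability $O(\nu^{-p})$ for every $p$. On $E$ we make three estimates, in which $C$ and $\kappa>0$ do not depend on $\eta$.

First, $\phi_x(x+ih)\ge\phi_x(x)$, because $s(w)-\frac1{x-w}$ is Herglotz.

Second, $-\int_x^ym\ge\kappa\nu$ for $y\in\mathcal J$, and $|m|^2\le CR|a|/|w|$ for $|w|\le2|a|$. Hence
\[
\phi_x(y+ih)-\phi_x(x+ih)\ge\kappa\nu-C\sqrt\eta\,\nu-O_\eta(1).
\]

Third, by comparison of Poisson kernels,
\[
\frac1{|\mathcal J|}\int_{\mathcal J}\big(\phi_x(y+ih)-\phi_x(y)\big)dy\le\frac1{|\mathcal J|}\int_0^h\!\!\int_{\mathcal J}\Im s(y+iu)\,dy\,du\le Ch\Im s(-\tfrac34a+ih)\le C\eta\nu .
\]

By Jensen's inequality, on $E$ each integral in \eqref{move} is at least $|\mathcal J|e^{\theta\kappa\nu}$, if $\eta$ is small and $\nu$ is large. Thus $\av{\#\mathcal I\,1_E}\lesssim\nu e^{-\theta\kappa\nu}$. The Cauchy-Schwarz inequality handles the complement of $E$.
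\end{proof}

Let $\Gamma_T$ be the positively oriented boundary of the rectangle $-T<\Re w<-a/4$, $|\Im w|<T$, with $T$ large. Write $[f]=-\frac1{2\pi i}\oint_{\Gamma_T}f\,dw$. Then $[m]=A$. Put
\[
M=\frac\sigma8\Big[\frac{m'^2}{m^3}\Big]-\frac14\Big[\frac1{w^2m}\Big],\qquad X=A_c\partial_r-A_r\partial_c .
\]
Note that $X/A_c$ is the $r$-derivative along a level curve of $A$.

\begin{lemma}\label{periods}
We have
\begin{equation}\label{ids}
M=X\Big(-\frac\sigma{24}\log\Delta+\frac{\sigma-3}6\log|c|\Big),\qquad XB=-1,\qquad XI=cA_c,\qquad I_c=-A_cB .
\end{equation}
Moreover, for all admissible pairs with $c\ne0$,
\begin{equation}\label{bounds}
\begin{gathered}
|B|\asymp\nu,\qquad|A_c|\gtrsim R^{-1/2},\\
R|A_{cc}|+|A_{cr}|+|M|\lesssim\nu^{-1},\qquad R^{3/2}|A_{ccc}|+R^{1/2}|M_c|\lesssim\nu^{-2}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $J_j=[w^{j-1}/m]$ and $K_j=[w^{j-1}/m^3]$, so that $J_0=-2A_c$ and $J_1=-2A_r$. The definition of $m$, and the vanishing of $[(w^j/m)']$ and $[m']$, give
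\[
J_j=-K_{j+1}-rK_j-cK_{j-1},\qquad2jJ_j=cK_{j-1}-K_{j+1},\qquad J_1=cJ_{-1}.
\]
The cases $j=0,-1$ yield $cK_{-2}=K_0-2J_{-1}$ and $\Delta K_0=2rA_c+4A_r$. Thus $K_0=X\log\Delta$ and $J_{-1}=2X\log|c|$. Integration by parts gives $[m'^2/m^3]=\frac16[(m^2)''/m^3]=-\frac c3K_{-2}$. This proves the formula for $M$.

The function $B$ is twice the integral of $m$ across the gap. So $XB$ is the determinant of the periods of $dw/(wm)$ and $dw/m$, and by Legendre's relation it is constant for each sign of $c$. As $c\to0$ with $r>0$, we have $A_r\to\sqrt r/\pi$, $B_c\to\pi/\sqrt r$ and $A_cB_r\to0$. Hence $XB=-1$. The formulas for $I$ now follow from the homogeneity relations $(r\partial_r+2c\partial_c)A=\frac32A$ and $(r\partial_r+2c\partial_c)B=\frac32B$.

The first line of \eqref{bounds} follows from the definition of $B$ and from \eqref{K}. For the second, let $T\to\infty$ and integrate along $\Re w=-a/4$. There $|w|\gtrsim|a|$, $|m|^2\asymp R+|w|$ and $|m'|\lesssim|m|/|w|$. Each $c$-derivative costs a factor $|wm^2|^{-1}$, and each $r$-derivative a factor $|m|^{-2}$.
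\end{proof}

\begin{prop}[Elliptic part]\label{ell}
If $(c(r),r)$ is admissible and $\nu\ge\nu_0$, then
\[
A(c,r)=k-\frac\e2\,1_{c>0}+\frac1{2\theta}\frac d{dr}A_c(c(r),r)-\frac M\theta+O(\nu^{-3/2}).
\]
The third and fourth terms on the right are $O(1/\nu)$.
\end{prop}

\begin{proof}
The function $S$ is Herglotz, and its spectral measure $\rho$ is the conditional intensity. With principal values at the real axis, $[S]=\rho((-T,-a/4))$. By Lemma \ref{gap} this tends to $k+O(\nu^{-3})$ as $T\to\infty$. We compare $S$ with $\tilde S=m+S_1+S_2$.

Consider the disc $|w+a/4|\le|a|/8$, and put $S^\circ=S-\int_{\mathcal I}\frac{\rho(dx)}{x-w}$. This Herglotz function is analytic in the concentric disc of twice the radius. Hence $|S^\circ|\lesssim\sqrt R$ on our disc, and $|S^\circ-\tilde S|\lesssim\nu/|a|$ there. On the part of the boundary circle where $|\Im w|\ge\tau|a|$, Lemmas \ref{local} and \ref{gap} give $|S^\circ-\tilde S|\lesssim_\tau\nu^{-2}/|a|$. The rest of the circle has harmonic measure $O(\tau)$ from any point of the concentric disc of half the radius. For a small fixed $\tau$, the two-constants theorem gives $|S^\circ-\tilde S|\lesssim\nu^{-3/2}/|a|$ on that smaller disc. The integral of $S-S^\circ$ along its vertical diameter is $O(\rho(\mathcal I))$.

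The rest of the right side of $\Gamma_T$ contributes $O(\nu^{-2})$ to $[S-\tilde S]$, by \eqref{exp}.

The other three sides contribute $o(1)$ as $T\to\infty$ with $k,r$ fixed. For the horizontal sides use \eqref{exp}. For the left side repeat the disc argument on $|w+T|\le T/2$. This is possible because
\[
\rho((-\infty,-T/4))\le k\,\mathbb P(\Lambda_1<r-T/4)/P_k(r),
\]
which decays faster than any power of $T$ \cite[Theorem 1.3]{RRV}. We conclude that $k=[\tilde S]+O(\nu^{-3/2})$.

The winding number of $m$ along $\Gamma_T$ is $1_{c>0}$, so $[S_1]=\frac\e21_{c>0}$. For $S_2$, note that
\[
\frac{c'+w}{8\theta w^2m^3}=-\frac{c'm_{cc}+m_{cr}}{2\theta},
\]
and that integration by parts gives
\[
\Big[\frac{2m'+wm''}{wm^2}\Big]=2\Big[\frac{m'^2}{m^3}\Big]-2\Big[\frac1{w^2m}\Big],\qquad
\Big[\frac{S_1^2+\e S_1'}{2m}\Big]=-\frac{\e^2}8\Big[\frac{m'^2}{m^3}\Big].
\]
Since $\theta\e^2+2=\sigma$, we get $\theta[S_2]=-\frac12\frac d{dr}A_c+M$. The last assertion follows from \eqref{bounds} and $c'\lesssim R$.
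\end{proof}

\section{The circular part}\label{s4}

Now let $r$ be large, and let $t=\theta c/(2\sqrt r)$ satisfy $|t|\le K$. Constants in this section may depend on $K$. Define $e(r)$ by
\begin{equation}\label{e}
\frac2{3\pi}r^{3/2}+\frac\e4-k=\lambda(r)\,t+\frac1{2\pi}(\log\G)'(t)+e(r).
\end{equation}

\begin{prop}[Circular part]\label{circ}
We have $e(r)=O(1)$. Suppose $|t|\le K$ throughout $[r_1,r_1+(\log r_1)^{1/2}r_1^{-1/2}]$. Then the average of $e$ over this interval tends to $0$ as $r_1\to\infty$, uniformly in $k$.
\end{prop}

We need two lemmas. Say that a random Herglotz function $f$ is \emph{of type $t$} if the following hold:
\begin{itemize}
\item its spectral measure is integer-valued, and $\E|f(i)|^2<\infty$;
\item $f(iy)\to i$ in probability as $y\to+\infty$;
\item for all $u\notin\R$, and all bounded $C^1$ functions $G$ of finitely many values of $f$ with bounded gradient,
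\begin{equation}\label{type}
\E\big[\big(\theta u(f(u)^2+\e f'(u)+1)+2t\big)G\big]=\E[D_uG],
\end{equation}
where $D_u$ acts on $f$ as in \eqref{D}.
\end{itemize}

\begin{lemma}\label{unique}
A function of type $t$ is almost surely analytic at $0$, and its law is determined by $t$.
\end{lemma}

\begin{proof}
Let $j$ be the mass at $0$. Take $G=1$ and $u=iy$, multiply \eqref{type} by $u$, and let $y\to0$. Since $|yf(iy)|\lesssim|f(i)|$ for $y\le1$, dominated convergence gives $\E(j^2+\e j)=0$. As $\e>-1$, we have $j=0$.

Let $Z(y)=\exp(\theta\int_0^{iy}f)$ for $y\in\R$. Then $Z(-y)=\overline{Z(y)}$. Because $\Im f(iy)/y$ is nonincreasing for $y>0$,
\[
|Z(y)|\le\exp\big(-\tfrac\theta2|y|\Im f(i|y|)\big)\le1 .
\]
So $F_q(y_1,\dots,y_q)=\E\prod_lZ(y_l)$ is continuous on $\R^q$ and tends to $0$ at infinity. It is $C^2$ where no $y_l$ vanishes. These moments determine the law of $Z$, and hence that of $f$.

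Identity \eqref{type} extends to $G=\prod_lZ(y_l)$. To see this, approximate the integrals from $\pm i\delta$ to $iy_l$ by Riemann sums, and then let $\delta\to0$ by dominated convergence. For $u'=iy$ one finds
\[
D_uZ(y)=-\theta u'\,\frac{f(u)-f(u')}{u-u'}\,Z(y).
\]
With $u=iy_1$ and $\theta(\e+1)=1$, identity \eqref{type} becomes
\[
\partial_1^2F_q+\theta\sum_{l\ge2}\frac{y_l}{y_1}\,\frac{(\partial_1-\partial_l)F_q}{y_1-y_l}=\Big(\theta^2-\frac{2i\theta t}{y_1}\Big)F_q .
\]
Where $y_l=y_1$, the quotient equals $\frac12(\partial_1-\partial_l)^2F_q$.

Let $\Phi$ be the difference of the functions $F_q$ for two laws of type $t$. By induction on $q$, it vanishes when some $y_l=0$. If $\Phi\not\equiv0$, multiply it by a constant so that it is real and positive at a point where $|\Phi|$ is largest. Then $\Re\Phi$ has a maximum there. The left side of the equation for $\Phi$ has nonpositive real part at this point, while the right side has real part $\theta^2\Phi>0$. This is a contradiction.
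\end{proof}

For a Herglotz function $f$ with no mass at $0$, put $\Psi_L=\int_0^L\Re f(iy)\,dy$. We have $|\arctan(L/x)-Lx/(x^2+L^2)|\lesssim L^2/(x^2+L^2)$, and therefore
\begin{equation}\label{psi}
|\Psi_L|\lesssim L|f(iL)|.
\end{equation}
Suppose functions with integer-valued spectral measures converge in law to one of type $t$. By Lemma \ref{unique}, the convergence extends to a neighborhood of $0$. If their values at $i$ are bounded in $L^2$, then \eqref{psi} shows that $\E\Psi_L$ converges too.

\begin{lemma}\label{exact}
A function of type $t$ exists. For large $L$ it satisfies
\[
\E\Psi_L=\frac t\theta\log(2\theta L)+\frac12(\log\G)'(t)+O(1/L).
\]
\end{lemma}

\begin{proof}
Take $N$ points in $(0,\pi N)$ with density proportional to $\prod_{i<j}|\sin\frac{x_i-x_j}N|^{2\theta}\exp(-\frac{2t}N\sum x_j)$. Let $\chi(x)=\frac1N\cot\frac xN$ and $f(u)=\sum_j\chi(x_j-u)$. Then $\Psi_\infty=\sum_j(\frac\pi2-\frac{x_j}N)$, so this law is the circular $\beta$-ensemble tilted by $e^{2t\Psi_\infty}$. By the Morris integral \cite[Chapter 4]{Forr}, the mean of $e^{2t\Psi_\infty}$ in the circular ensemble is
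\[
\prod_{j=0}^{N-1}\frac{\Gamma(1+\theta j)^2}{\Gamma(1+\theta j+it)\Gamma(1+\theta j-it)}\sim(\theta N)^{t^2/\theta}\G(t).
\]
The asymptotics follow from \eqref{shift} and \eqref{barnes} below, and hold locally uniformly for complex $t$ near $\R$. Differentiating in $t$,
\begin{equation}\label{morris}
\E\Psi_\infty=\frac t\theta\log(\theta N)+\frac12(\log\G)'(t)+o(1).
\end{equation}

The field $\xi(x)=\chi(x-u)+\chi(u)$ vanishes at $0$ and $\pi N$. Integration by parts and the addition formula for the cotangent give
\begin{equation}\label{cloop}
\theta\,\E[QG]=\E\sum_j\xi(x_j)\partial_jG,\qquad Q=f^2+\e f'+1+\frac{2t}\theta\Big(\chi(u)+\frac fN\Big).
\end{equation}
For $y=\Im u\ge1$ we have
\[
|\xi|+|\chi(u)+i/N|\lesssim1/y,\qquad\sum_j\big(|\chi'|+|\chi''|\big)(x_j-u)\lesssim\Im f/y .
\]
Taking $G=\bar Q$ gives $\|Q\|_2\lesssim\|f+i\|_2/y$. Hence $\|(f-i)(f+i)\|_2\lesssim\|f+i\|_2/y+\|f-i\|_2/N$. Since $|f+i|\ge\max(1,|f-i|)$, for large $y$ and $N$ we obtain $\|f-i\|_2\lesssim1/y$ and $\|f\|_4\lesssim1$.

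The right side of \eqref{cloop} is computed from
\[
\sum_j\xi(x_j)\partial_jf(u')=-\partial_{u'}\big\{\chi(u)f(u')+(f(u)-f(u'))\chi(u-u')\big\},
\]
which tends to $u^{-1}D_uf(u')$. So every subsequential limit of $f$ is of type $t$.

Finally, $\E Q=0$ gives
\[
\E f(iy)-i=\frac t{\theta N}\Big(\coth\frac yN-1\Big)\big(1+O(1/N)\big)+O(y^{-2}).
\]
The integral of the right side over $y>L$ is $\frac t\theta\log\frac N{2L}+O(1/L)+o(1)$. Subtract it from \eqref{morris}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{circ}]
Let $r\sim r_1$, $f(u)=r_1^{-1/2}s(u/\sqrt{r_1})$ and $\eta=L/\sqrt{r_1}$, with $L$ large and fixed. Since $\av{\N(r)}=k$,
\[
k=-\frac1\pi\lim_{T\to\infty}\Im\int S\,dw
\]
along the path $0\to iT\to-T+iT\to-T$. The segment from $0$ to $i\eta$ contributes $-\av{\Psi_L}/\pi$.

Here $|a|\lesssim r^{-1/2}$. On the rest of the path we may therefore replace $S$ by $m+S_1$, with error $O(1/L)$. This follows from Lemma \ref{local} and, for the last side, from the argument in the proof of Proposition \ref{ell}. The argument of $m$ goes from $\frac\pi2+O(1/L)$ to $\pi$, so $S_1$ contributes $\frac\e4+O(1/L)$. Also
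\[
m=i\sqrt{r+w}+\frac{ic}{2w\sqrt{r+w}}+O\big(c^2|w|^{-2}|r+w|^{-3/2}\big).
\]
Integrating these terms gives
\[
k=\frac2{3\pi}r^{3/2}+\frac\e4-\frac t{\pi\theta}\log\frac{4r^{3/2}}L-\frac1\pi\av{\Psi_L}+O(1/L)+o(1).
\]
Equivalently,
\begin{equation}\label{e2}
\pi e(r)=\av{\Psi_L}-\frac t\theta\log(2\theta L)-\frac12(\log\G)'(t)+O(1/L)+o(1).
\end{equation}
By Lemma \ref{moments}, $f(i)$ is bounded in every $L^p$. So \eqref{psi} gives $e=O(1)$.

By \eqref{e}, $t$ then varies by $O((\log r_1)^{-1/2})$ on the interval in the statement. Take any sequence of such intervals with $r_1\to\infty$, and pass to a subsequence along which $t\to t_0$. Average the conditional laws of $f$ over each interval, and consider \eqref{loop} divided by $\sqrt{r_1}$. For bounded $G$, the average of the term $r_1^{-1/2}\frac d{dr}\av G$ is $O((\log r_1)^{-1/2})$. The other terms converge to those of \eqref{type}. Together with Lemma \ref{local}, this shows that every limit of the averaged laws is of type $t_0$.

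By Lemmas \ref{unique} and \ref{exact} and by \eqref{e2}, the average of $e$ is $O(1/L)+o(1)$. Since $e$ does not depend on $L$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}: computation of $P_k(r)$ for large $k$}\label{s5}

We use the following properties of $\Gamma_2$; see \cite{Ruij}. First,
\begin{equation}\label{shift}
\Gamma_2(x)/\Gamma_2(x+\theta)=\Gamma(x)/\sqrt{2\pi},\qquad\Gamma_2(\theta)=\theta^{1/2}\Gamma_2(1).
\end{equation}
Second, if $e^{-\alpha u}/((1-e^{-u})(1-e^{-\theta u}))=\frac1{\theta u^2}+\frac{b_1}u+b_0+O(u)$, then for $|\arg x|\le\pi/2$ and bounded $\alpha$,
\begin{equation}\label{barnes}
\log\Gamma_2(x+\alpha)=-\frac{x^2}{2\theta}\Big(\log x-\frac32\Big)+b_1x(\log x-1)-b_0\log x+O(1/|x|).
\end{equation}
For $\alpha=\theta/2$ we have $b_1=\frac1{2\theta}$ and $b_0=\frac1{12\theta}-\frac\theta{24}$; taking $x=\theta n$ shows that $g_k\to1$. For $\alpha=1$ we have $b_1=-\frac\e2$ and $b_0=\frac{\sigma-3}{12}$; taking $x=\pm it$ gives
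\[
H(t)=\Gamma_2(1)^2|t|^{(\sigma-3)/6}e^{-\pi\e|t|/2}\big(1+O(1/|t|)\big).
\]
Put $\delta=-\frac1{2\theta}$ if $c_*>0$, and $\delta=-\frac12$ if $c_*<0$. For $|B|\ge1$, formula \eqref{formula} becomes
\begin{equation}\label{outer}
\PP_k=g_k\Gamma_2(1)^2\Big(\frac\theta2\Big)^{\frac\sigma6}\frac{|c_*|^{(\sigma-3)/6}}{\Delta^{\sigma/24}|A_c|^{1/2}}
\exp\Big\{-\theta I+\theta\delta B+\frac{\theta\delta^2B_c}{2A_c}+O\Big(\frac1{|B|}\Big)\Big\}.
\end{equation}
Let $\Phi_k(r)=\log(P_k/\PP_k)$. In this section $B$ means $B(c_*,r)$. By \eqref{ids}, it increases with $r$.

\subsection{The limit $r\to+\infty$}

Fix $k$, and put $y=n/(2^{7/2}r^{3/2})$. As $\Delta/r^2\to0$,
\[
A=\frac\Delta{4\sqrt{2r}}\Big(1+\frac{3\Delta}{32r^2}+O\Big(\frac{\Delta^2}{r^4}\Big)\Big).
\]
Together with \eqref{K}, this gives
\begin{gather*}
c_*=\frac{r^2}4-\sqrt{2r}\,n+\frac{3n^2}{4r}+o(1/r),\qquad\Delta\sim4\sqrt{2r}\,n,\qquad A_c\sim-(2r)^{-1/2},\\
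\frac{B_c}{A_c}=\log y+o(1),\qquad B=\frac{2\sqrt2}3r^{3/2}+n\log y-n+o(1),\\
I=\frac{r^3}{12}-\frac{2\sqrt2}3nr^{3/2}-\frac{n^2}2\log y+\frac34n^2+o(1).
\end{gather*}
Substituting in \eqref{outer} gives exactly the right side of \eqref{LZ}. Hence
\begin{equation}\label{anchor}
\Phi_k(r)\to0\qquad\text{as }r\to+\infty,\text{ for each }k.
\end{equation}
It remains to show that $\sup_r|\Phi_k(r)|\to0$ as $k\to\infty$.

\subsection{Admissibility}

When $r\to\infty$ with $t=\theta c/(2\sqrt r)$ bounded, \eqref{K} gives $A_c=-\frac1{2\pi\sqrt r}\big(\log\frac{16r^2}{|c|}+o(1)\big)$. Therefore
\begin{equation}\label{Asmall}
A(c,r)=\frac2{3\pi}r^{3/2}-\lambda(r)t+\frac t{\pi\theta}(\log|t|-1)+o(1).
\end{equation}
If $(c,r)$ is admissible and $\nu<\nu_0$, then $r$ is large and $t$ is bounded. So Propositions \ref{ell} and \ref{circ} give
\begin{equation}\label{crude}
A(c(r),r)=k+O(1)
\end{equation}
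whenever $(c(r),r)$ is admissible.

For $k\ge1$, the log-concave function $P_k$ tends to $0$ at $-\infty$. Thus $c(r)<0$, and the pair is admissible, for all sufficiently negative $r$. On the boundary of the admissible set, either $A=0$ or $R=R_0$, so $A$ is bounded there. By \eqref{crude} and continuity, for large $k$ the pair never reaches this boundary. Hence \eqref{crude} holds for all $r$, and \eqref{bounds} gives
\begin{equation}\label{close}
|c-c_*|\lesssim\sqrt R .
\end{equation}

\subsection{The range $|B|\ge K$}

Let $K$ be large. By \eqref{close}, $c$ and $c_*$ have the same sign, and $\nu\asymp|B|$ at all points between them. Proposition \ref{ell} says that $A(c,r)-A(c_*,r)=\delta+\varrho$, where
\[
\varrho=\frac1{2\theta}\frac d{dr}A_c(c(r),r)-\frac{M(c,r)}\theta+O(\nu^{-3/2})=O(1/\nu).
\]
Apply Taylor's formula to the inverse function of $A(\cdot,r)$ and use \eqref{bounds}:
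\[
c-c_*=\frac{\delta+\varrho}{A_c}-\frac{\delta^2A_{cc}}{2A_c^3}+O\Big(\frac1{\nu^2|A_c|}\Big),
\]
with the derivatives evaluated at $c_*$. By \eqref{bounds} and \eqref{close}, we also have $A_c(c,r)=A_c(c_*,r)(1+O(1/\nu))$ and $M(c,r)=M(c_*,r)+O(\nu^{-2})$.

Along the curve $A=n$, \eqref{ids} gives $I'=c_*$ and $B'=-1/A_c$. Differentiating the latter in $n$ gives $(B_c/A_c)'=A_{cc}/A_c^3$. Since $(\log P_k)'=-\theta c$, we obtain
\begin{align*}
(\log P_k)'=\frac d{dr}\Big\{&-\theta I+\theta\delta B+\frac{\theta\delta^2B_c}{2A_c}-\frac\sigma{24}\log\Delta+\frac{\sigma-3}6\log|c_*|\\
&-\frac12\log|A_c(c(r),r)|\Big\}+O\big(|B|^{-3/2}B'\big).
\end{align*}
Integrate and compare with \eqref{outer}. On each of the intervals $\{B\ge K\}$ and $\{B\le-K\}$, the oscillation of $\Phi_k$ is $O(K^{-1/2})$, uniformly for large $k$.

\subsection{The range $|B|\le K$}

Fix $K$ and let $k\to\infty$. Put $x=\frac2{3\pi}r^{3/2}-n$ and $x_0=\frac12+\frac\e4$. Let $\lambda$ be the value of $\lambda(r)$ at $x=0$. In this range $B=\frac{\pi c_*}{\sqrt r}(1+O(r^{-3/2}))$, so \eqref{Asmall} gives
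\begin{equation}\label{x}
x=\lambda t_*+\frac{t_*}{\pi\theta}(1-\log|t_*|)+o(1).
\end{equation}
In particular $x=O(\lambda)$ and $\lambda(r)=\lambda+o(1)$. By \eqref{close}, $t$ is bounded, and \eqref{e} gives $t=x/\lambda+O(1/\lambda)$. Using \eqref{e} once more,
\[
\frac{d\log P_k}{dx}=-2\pi t=-\frac{2\pi(x+x_0)}\lambda+\frac1\lambda(\log\G)'\Big(\frac x\lambda\Big)+\frac{2\pi e}\lambda+o\Big(\frac1\lambda\Big).
\]
Cut the range into intervals of the kind in Proposition \ref{circ}. This shows that $\int_0^xe\,dx=o(\lambda)$. Therefore, up to a factor depending only on $k$ and a factor $1+o(1)$, $P_k(r)$ equals
\begin{equation}\label{inner}
\lambda^{-1/2}\,\G(x/\lambda)\exp\Big\{-\frac{\pi x^2}\lambda-\frac{2\pi x_0x}\lambda\Big\}.
\end{equation}

We check that $\PP_k(r)$ is asymptotic to \eqref{inner}. We have $I=0$ at $x=0$, and $I'=c_*$. So \eqref{x} yields
\[
\theta I=2\pi\int_0^xt_*\,dx+o(1)=\frac{\pi x^2}\lambda+\frac{t_*^2}\theta\Big(\log|t_*|-\frac32\Big)+o(1).
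\]
Hence $e^{-\theta I}H(t_*)\sim e^{-\pi x^2/\lambda}\G(x/\lambda)$. Next, $\frac{1+\theta}4B=2\pi x_0t_*$ and $B_c/A_c\to0$. Finally $\Delta\sim r^2$, $c_*/t_*\sim2\sqrt r/\theta$ and $\Xi\sim\theta\lambda/(2\sqrt r)$, so the remaining factors in \eqref{formula} are asymptotic to $\lambda^{-1/2}$.

Thus the oscillation of $\Phi_k$ on $\{|B|\le K\}$ tends to $0$. Combining this with the previous range and with \eqref{anchor}, we get
\[
\limsup_{k\to\infty}\sup_r|\Phi_k(r)|\lesssim K^{-1/2}.
\]
Since $K$ is arbitrary, Theorem \ref{main} follows.\qed

\subsection{Proofs of the corollaries}

Corollary \ref{llt} is \eqref{inner} with $j=x+x_0$.

The first assertion of Corollary \ref{thin} follows by summing positive terms. For the second, regard $I$ and $B$ as functions of $n$, with $r$ fixed. By \eqref{ids}, $I_n=-B$ and $I_{nn}=-B_c/A_c>0$. So $\theta I+vn$ is convex, with its minimum at $n_v=A(c,r)$. Fix a small $\eta>0$.

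For $|n-n_v|\ge\eta r^{3/2}$, the function $\theta I+vn$ exceeds its minimum by at least a constant times $r^{3/2}|n-n_v|$. The other factors of $\PP_k$ are at most $e^{O(r^{3/2}+n)}$. These terms are therefore negligible.

For $|n-n_v|\le\eta r^{3/2}$, we have $I_{nn}\asymp1$ and $I_{nnn}=O(r^{-3/2})$. Expand \eqref{outer} about $n_v$. Up to an error that is $o(1)$ for bounded $n-n_v$, the exponent of $e^{-vk}\PP_k$ is
\[
-\theta I-v\Big(n_v+\frac\e2\Big)+\frac{\theta B_c}{2A_c}\Big(n-n_v-\frac1{2\theta}\Big)^2,
\]
with the functions evaluated at $n_v$. The terms have a uniform Gaussian majorant, and summing over $k$ gives the result.\qed

\section{Proof of Theorem \ref{right}: computation of $P_k(r)$ as $r\to-\infty$}\label{s6}

Consider the diffusion $dp=(x-r-p^2)dx+\sqrt{2/\theta}\,dW$, started at $+\infty$ and restarted there after each explosion to $-\infty$. Its number of explosions has the law of $\N(r)$ \cite[Section 3]{RRV}. If $T$ is the first explosion time, the strong Markov property gives
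\begin{equation}\label{renew}
P_{k+1}(r)=\E[P_k(r-T);\,T<\infty].
\end{equation}
Put $\rho=\sqrt{x-r}$, $\rho_0=\sqrt{|r|}$ and
\[
\ell=(8\theta\rho^3)^{1/2},\qquad y=\sqrt{2\theta\rho}\,(p-\rho),\qquad z=y+\ell .
\]
The space-time generator $\mathcal L$ satisfies
\[
\frac{\mathcal L}{2\rho}=\partial_y^2-\frac{yz}\ell\partial_y+\frac1{4\rho^2}\partial_\rho,\qquad\frac1{4\rho^2}\partial_\rho\frac{\ell^2}6=\theta,
\]
where $\partial_\rho$ is taken at fixed $p$.

For $\mu>0$ let $V_\mu(y)=\int_0^\infty u^{\mu-1}e^{-u^2/2-uy}du$ and $W_\mu=e^{-y^2/2}V_\mu$. Then
\[
V_\mu''-yV_\mu'=\mu V_\mu,\qquad W_\mu''+yW_\mu'=(\mu-1)W_\mu .
\]
Also $V_\mu\sim\Gamma(\mu)y^{-\mu}$ at $+\infty$, and $W_\mu\sim\sqrt{2\pi}|y|^{\mu-1}$ at $-\infty$. Both have relative error $O(y^{-2})$ and may be differentiated.

For real $\kappa>-\min(1,1/\theta)$ put $\mu=\theta(\kappa+1)$, $\mu'=\theta\kappa+1$ and $Q=y^2/2+y^3/3\ell$. Define
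\[
u_\kappa=e^{-(\kappa+1)\ell^2/6}\times
\begin{cases}
V_\mu(\ell y/z),&y\ge0,\\
e^{Q}\,W_\mu(y)V_{\mu'}(z)/V_{\mu'}(\ell),&-\ell\le y\le0,\\
e^{\ell^2/6}\,W_\mu(-\ell)W_{\mu'}(-\ell z/y)/V_{\mu'}(\ell),&y\le-\ell .
\end{cases}
\]
We claim that $\mathcal Lu_\kappa/(2\rho u_\kappa)=O(1/\ell)$ on each piece.

On the first piece let $\zeta=\ell y/z$. Then $\partial_y\zeta=(1-\zeta/\ell)^2$, and the drift term is exactly $-\zeta\partial_\zeta$. The quotient is $\mu-\theta(\kappa+1)+O(1/\ell)=O(1/\ell)$.

On the third piece let $\zeta=-\ell z/y$. The drift term is $\zeta\partial_\zeta$, and the quotient is $\mu'-1-\theta\kappa+O(1/\ell)=O(1/\ell)$.

On the middle piece let $\alpha=z/\ell\in[0,1]$. Since $\partial_yQ=yz/\ell$, conjugation by $e^Q$ reverses the drift. It also adds $\partial_y^2Q=2\alpha-1$ and $\partial_\rho Q/4\rho^2=\theta(1-\alpha)$. Up to $O(1/\ell)$, the factors $W_\mu$ and $V_{\mu'}$ contribute $(\mu-1)\alpha$ and $\mu'(1-\alpha)$, and their cross term is $O(1/\ell)$. The claim follows from
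\[
(\mu-1)\alpha+\mu'(1-\alpha)+2\alpha-1+\theta(1-\alpha)-\mu=0 .
\]

The function $u_\kappa$ is continuous, and $\partial_y\log u_\kappa$ has jumps of size $O(1/\ell)$ at $y=0$ and $z=0$. Remove them by multiplying $u_\kappa$ by $\exp(a_1(\rho)e^{-|y|}+a_2(\rho)e^{-|z|})$, with suitable $a_1,a_2=O(1/\ell)$. The result, still called $u_\kappa$, is $C^1$ and piecewise smooth, and $\mathcal Lu_\kappa=O(\rho^{-1/2})u_\kappa$. It has finite limits at $p=\pm\infty$, and
\begin{equation}\label{ratio}
\frac{u_\kappa(\rho,+\infty)}{u_\kappa(\rho,-\infty)}\sim\frac{\Gamma(\mu)\Gamma(\mu')}{2\pi}\,\ell^{-2\theta(2\kappa+1)}e^{-\ell^2/6}.
\end{equation}
By It\^o's formula, $u_\kappa\exp(-\int_0^x\mathcal Lu_\kappa/u_\kappa)$, stopped at $T$, is a martingale that is bounded on bounded time intervals. The exponential factor is $\exp O(x\rho_0^{-1/2})$.

We now argue by induction on $k$; the case $k=0$ is trivial. Let $x_1=\rho_0^{-1/2}$ and $\eta=\frac12\min(1,1/\theta)$. Uniformly in $p$,
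\[
u_k/u_{k-\eta}=\ell^{O(1)}e^{-\eta\ell^2/6}.
\]
Moreover $\rho^3-\rho_0^3\ge\rho x$. So, for $x\ge x_1$, this ratio is smaller than its initial value by a factor $e^{-\eta'\rho x}$, for some $\eta'>0$. This factor absorbs all powers of $\rho$, as well as the exponential factors in the martingales. Optional stopping for the martingale of $u_{k-\eta}$ therefore shows that
\[
\E\big[\rho^Cu_k(\rho,-\infty)|_{x=T};\ x_1<T<\infty\big]=o\big(u_k(\rho_0,+\infty)\big)\qquad\text{for every }C .
\]
It also shows that the event $\{T>x_1\}$ contributes $o(u_k(\rho_0,+\infty))$ to the mean of the martingale of $u_k$ at any time $x\ge x_1$. Hence
\[
u_k(\rho_0,+\infty)\sim\E\big[u_k(\rho,-\infty)|_{x=T};\ T\le x_1\big].
\]
By the induction hypothesis, $P_k(-\rho^2)/u_k(\rho,-\infty)$ is asymptotic to a constant times a power of $\rho$. So \eqref{renew} gives
\[
P_{k+1}(r)\sim P_k(r)\,\frac{u_k(\rho_0,+\infty)}{u_k(\rho_0,-\infty)} .
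\]
Inserting \eqref{ratio} completes the induction.\qed

\end{document}
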